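\documentclass[a4paper,11pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumptions}[theorem]{Assumptions}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\up}{\uparrow}

\begin{document}

\begin{center}
{\Large\bf Global solutions of multi-species non-local conservation laws\\[1mm]
with congestion and convergence of the particle method}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
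\end{center}

\begin{abstract}
We consider any number of species on the line, driven by different non-local velocity fields and slowed down by a common function $v$ of the total density. Assuming that $1/v$ is concave and $rv(r)$ is strictly concave, we construct global weak solutions for large data. The species may travel in opposite directions when $rv(r)$ is unbounded. When they travel in the same direction, the multi-species particle scheme of Radici and Stra converges to a weak solution along subsequences. With three or more species these systems have no Riemann invariants unless $1/v$ is affine, and the existence result is new even for constant fields. The proof rests on a maximum principle for linear combinations of the cumulative distribution functions, which reverses Jensen's inequality.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this article is the system
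\begin{equation}\label{eq:system}
\partial_t\rho_i+\partial_x\bigl[\rho_i\,v(\rho)\,U_i\bigr]=0,\qquad
U_i=V_i-\sum_{j=1}^S W_{ij}'*\rho_j,\qquad i=1,\dots,S,
\end{equation}
where $\rho=\rho_1+\dots+\rho_S$ is the total density and the decreasing function $v$ models congestion. We write $z=(\rho_1,\dots,\rho_S)$ and $m(r)=rv(r)$. The initial densities $\rho_{i,0}\ge0$ are bounded and compactly supported, with masses $M_i>0$. They need not be small or of bounded variation.

The case $S=1$ is well understood. Convergence of deterministic particles was proved in \cite{DR} for a constant field, in \cite{DFR} for an attractive interaction, and in \cite{FT,RS} for general fields; the sharp rate is in \cite{MRS}. Radici and Stra \cite{RS} also formulated and simulated their scheme for several species, and left its convergence open.

For $S\ge2$ the existence of solutions is itself a problem, even when the $U_i$ are constants. In that case \eqref{eq:system} is the multi-class traffic model of \cite{WW,BC}, and also the system of ideal chromatography. The general theory of strictly hyperbolic systems \cite{Gli,BB} requires small total variation. The large-data methods that could apply need two equations \cite{DiP} or a full set of Riemann invariants. Such invariants exist for the Langmuir law $v(r)=1/(1+r)$, which gives a system of Temple class \cite{RAA,Tem,Ser,JPP}. If $S\ge3$ and $1/v$ is not affine they do not exist (Example~\ref{ex:rich}). Other work concerns measure-valued solutions \cite{BCG}, congestion depending on an averaged density \cite{CG}, or two species coupled by cross-diffusion \cite{Skr}.

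We prove existence for every $S$ and large data, in the following sense.

\begin{definition}[Weak solution]
A \emph{global weak solution} of \eqref{eq:system} is a curve $z:[0,\infty)\to L^1(\R;[0,\infty)^S)$ which is continuous for the weak topology, takes the value $z_0=(\rho_{i,0})_i$ at $t=0$, and satisfies \eqref{eq:system} in the sense of distributions.
\end{definition}

We first describe the particle scheme and then state the results.

\subsection{Deterministic particle scheme}

We use the scheme of \cite{RS} with integrated interaction. Species $i$ is represented by particles $x_{i,0}<\dots<x_{i,N}$. The intervals between consecutive ones are its \emph{cells}. The density $\bar\rho_i$ equals $\rho_I=M_i/(N|I|)$ on each cell $I$ and vanishes elsewhere. Set $\bar\rho=\sum_i\bar\rho_i$ and $U_i^N=V_i-\sum_jW_{ij}'*\bar\rho_j$.

Let $p$ be a particle of species $i$, located at $x_p$, and let $\rho_p^-$, $\rho_p^+$ be the left and right limits of $\bar\rho$ there. The \emph{downwind} density $\rho_p^\downarrow$ is $\rho_p^+$ if $U_i^N(t,x_p)\ge0$ and $\rho_p^-$ otherwise. The other one is the \emph{upwind} density $\rho_p^\up$. The particles move according to
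\begin{equation}\label{eq:ode}\tag{ODE}
\dot x_p=U_i^N(t,x_p)\,v(\rho_p^\downarrow).
\end{equation}

The right-hand side is discontinuous where particles of different species meet, so we use Filippov solutions. An \emph{ordering} is a total order of all particles compatible with their positions. It defines $\rho_p^\pm$ by letting the jumps of coinciding particles occur one after the other, and so it defines a velocity vector through \eqref{eq:ode}. A \emph{solution} is a Lipschitz curve whose derivative, at almost every time, is a convex combination of these vectors. This differential inclusion is upper semicontinuous, with compact convex values, and has local solutions \cite[\S7]{Fil}.

We require of the initial particles that
\begin{equation}\label{eq:initial}
\bar\rho_i(0)\le R_0,\qquad \operatorname{supp}\bar\rho_i(0)\subset[-L_0,L_0],\qquad
\bar\rho_i(0)\to\rho_{i,0}\ \text{ in }L^1(\R),
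\end{equation}
with $R_0,L_0$ independent of $N$. The quantiles of $\rho_{i,0}$ are an admissible choice: the resulting densities are cell averages of $\rho_{i,0}$, so they converge weakly and have no larger $L^2$ norm.

\subsection{Main results}

Given fields $U_1,\dots,U_S$, let $G$ be the set of points $(t,x)$ where none of them vanishes. Let $G'\subset G$ be the subset where they are also pairwise distinct. We say that approximations $z^n$, with total density $\rho^n$, \emph{converge} to a weak solution $z$ if, for every $T>0$,
\begin{equation}\label{eq:convergence}
\begin{gathered}
z^n(T)\rightharpoonup z(T)\ \text{ in }L^1(\R),\\
\rho^n\to\rho\ \text{ in }L^1(G\cap\{t<T\}),\qquad
z^n\to z\ \text{ in }L^1(G'\cap\{t<T\}),
\end{gathered}
\end{equation}
where $G,G'$ are defined by the fields of $z$. For distinct non-zero constant fields this is strong convergence of every species.

The first result concerns the viscous approximation
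\begin{equation}\label{eq:viscous}
\partial_t\rho_i+\partial_x\bigl[\rho_i\,v(\rho)\,U_i\bigr]=\eps\,\partial_{xx}\rho_i,\qquad z(0)=z_0,\qquad 0<\eps\le1,
\end{equation}
and the convex entropy
\[
\eta(z)=\sum_i h(\rho_i)+\int_0^\rho\log v(s)\dd s,\qquad h(s)=s\log s-s .
\]

\begin{theorem}[Existence]\label{thm:existence}
Let Assumptions~\ref{as} hold, let $m$ be unbounded, and let the fields be non-degenerate. Then every sequence $\eps\to0$ has a subsequence along which the solutions of \eqref{eq:viscous} converge, in the sense of \eqref{eq:convergence}, to a global weak solution of \eqref{eq:system}. For every $t>0$ this solution satisfies
\begin{equation}\label{eq:entropy}
\int_\R\eta(z(t))\dd x+\int_0^t\!\!\int_\R\sum_i\rho_iv(\rho)\,\partial_xU_i\dd x\dd s\le\int_\R\eta(z_0)\dd x .
\end{equation}
\end{theorem}

\begin{theorem}[Convergence of the particle scheme]\label{thm:particles}
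Let Assumptions~\ref{as} hold and let the fields be co-directed. Then all solutions of \eqref{eq:ode} are global. Every sequence of them with $N\to\infty$ satisfying \eqref{eq:initial} has a subsequence whose densities converge, in the sense of \eqref{eq:convergence}, to a global weak solution of \eqref{eq:system}. In case {\rm(C2)} below the limit satisfies, for every $t>0$,
\begin{equation}\label{eq:entropy2}
\sum_i\int_\R\frac{h(\rho_i(t))}{\kappa_i}\dd x+\int_0^t\!\!\int_\R\mathcal V(\rho)\,\partial_xU_*\dd x\dd s\le\sum_i\int_\R\frac{h(\rho_{i,0})}{\kappa_i}\dd x,
\qquad \mathcal V(r)=\int_0^rv(s)\dd s .
\end{equation}
\end{theorem}

The hypotheses are as follows.

\begin{assumptions}\label{as}
The function $v$ is positive and continuous on $[0,\infty)$ and $C^1$ on $(0,\infty)$. Moreover,
\[
1/v\ \text{ is concave},\qquad m\ \text{ is strictly concave}.
\]
The functions $V_i(t,x)$ and $W_{ij}'(x)$ are bounded and Lipschitz.
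\end{assumptions}

The fields are \emph{non-degenerate} if, for every $t$ and all densities $\rho_j$ of masses $M_j$, the set of $x$ where some but not all of the $U_i$ vanish is negligible. They are \emph{co-directed} if one of the following holds.
\begin{itemize}
\item[(C1)] $\inf V_i>\sum_jM_j\|W_{ij}'\|_\infty$ for every $i$. We then set $\kappa_i=U_i$ and $U_*=1$.
\item[(C2)] $V_i=\kappa_iV$ and $W_{ij}=\kappa_iW_j$ with constants $\kappa_i>0$. We then set $U_*=V-\sum_jW_j'*\rho_j$. This field may change sign.
\end{itemize}
In both cases $U_i=\kappa_iU_*$, with $\kappa_i$ bounded away from zero.

\begin{remark}
The assumptions hold for $v(r)=(1+r)^{-\alpha}$, $0<\alpha\le1$; see Example~\ref{ex:v} for others. Non-degeneracy holds if $\inf|V_i|>\sum_jM_j\|W_{ij}'\|_\infty$, whatever the signs of the $V_i$. It holds under (C2) with non-zero $\kappa_i$ of arbitrary signs. It also holds, with no smallness condition, if each $V_i(t,\cdot)$ is real analytic and does not tend to zero at infinity and the $W_{ij}$ are Gaussians. Indeed, each $U_i(t,\cdot)$ is then analytic and not identically zero.
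\end{remark}

To our knowledge, these are the first large-data existence results for \eqref{eq:system} with $S\ge3$ beyond the Langmuir law. Theorem~\ref{thm:particles} answers the question of \cite{RS} in this class. We do not prove uniqueness, and we obtain the entropy inequalities only in integrated form. Mobilities that vanish at a maximal density are not covered.

The main difficulty is to exclude oscillations of $\rho$. Since $m$ is concave, oscillations can only lower the weak limit of $m(\rho)$. We show that, since $1/v$ is concave, they can only raise it. For a parameter $\xi$, the combination $\sum_i\Phi_i/(U_i-\xi)$ of the cumulative distribution functions is a subsolution of a \emph{scalar} Hamilton--Jacobi equation, once the fields are frozen. This gives a lower bound on one component of the limit flux for each characteristic family. A quadrature formula with positive weights then turns these bounds into the reverse of Jensen's inequality.

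The linear forms $\sum_i\rho_i/(U_i-\xi)$ are classical in the Langmuir theory \cite{RAA,JPP}. The use of maximum points is that of the theory of viscosity solutions \cite{CL}. The entropy in \eqref{eq:entropy2} comes from \cite{BC}, and $\eta$ is the thermodynamic entropy of a multi-species zero-range process \cite{GS}. What is new is the one-sided bound for a system without Riemann invariants, and its combination with the quadrature formula.

\subsection{Outline of the article}

Section~\ref{sec:apriori} contains the entropy estimates for both approximations, a pointwise consistency estimate for the particles, and weak compactness. In Section~\ref{sec:limit} we prove the flux inequality (Proposition~\ref{prop:flux}) and the reverse Jensen inequality (Proposition~\ref{prop:jensen}), and deduce the two theorems. Section~\ref{sec:examples} gives examples.

\subsection{Future perspectives}

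The main open case is that of convex $1/v$, which includes $v(r)=(1-r)_+$. Our maximum principle then gives an inequality in the same direction as Jensen's. It would also be interesting to find a particle scheme that converges for species moving in opposite directions. For a saturating mobility, \eqref{eq:ode} can fail to do so (Example~\ref{ex:block}). Finally, a uniform $L^\infty$ bound would allow one to pass to the limit in the local entropy inequality on $G'$.

\section{Theoretical analysis}

Fix $T>0$. Constants $C$ may depend on $T$ and on the data, but not on $\eps$ or $N$. Since $m$ is strictly concave and $m(0)=0$, the function $v$ is strictly decreasing. Since $1/v$ is positive and concave, $v$ is convex and $m$ is increasing. Hence
\begin{equation}\label{eq:v}
m'(r)>0,\qquad 0<-v'(r)\le\frac{v(r)}r,\qquad v(r/2)\le2v(r)\qquad(r>0).
\end{equation}
By conservation of mass, all the fields below are uniformly bounded and uniformly Lipschitz in $x$.

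\subsection{A priori estimates and compactness}\label{sec:apriori}

We begin with \eqref{eq:viscous}. By \eqref{eq:v}, the map $z\mapsto\rho_iv(\rho)$ is globally Lipschitz, so this semilinear parabolic system has a unique global solution. Each $\rho_i$ solves a linear equation with bounded drift. It is therefore bounded on $[0,T]\times\R$ for fixed $\eps$, and positive for $t>0$, and its second moment is bounded uniformly in $\eps$. By parabolic regularity, for $t>0$ it belongs to $W^{2,1}_{q,\mathrm{loc}}$ for all $q<\infty$, and its primitive in $x$ is $C^1$ in $t$ and $C^2$ in $x$.

\begin{proposition}[Viscous estimates]\label{prop:viscous}
Let $m$ be unbounded. The solutions of \eqref{eq:viscous} satisfy \eqref{eq:entropy}. Their densities are equi-integrable and tight, uniformly in $\eps$ and $t\le T$, and $\eps\,\partial_x\rho_i\to0$ in $L^1((0,T)\times\R)$.
\end{proposition}

\begin{proof}
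We have $\partial_i\eta=\log(\rho_iv)$. By \eqref{eq:v} and $(\sum_i\zeta_i)^2\le\rho\sum_i\zeta_i^2/\rho_i$,
\[
D^2\eta(\zeta,\zeta)=\sum_i\frac{\zeta_i^2}{\rho_i}+\frac{v'}v\Bigl(\sum_i\zeta_i\Bigr)^2\ge\frac{m'}v\sum_i\frac{\zeta_i^2}{\rho_i}.
\]
Multiplying \eqref{eq:viscous} by $\partial_i\eta$ and summing over $i$ gives
\[
\partial_t\eta+\partial_x\sum_iU_i\rho_iv\bigl(\log(\rho_iv)-1\bigr)+\sum_i\rho_iv\,\partial_xU_i
=\eps\,\partial_{xx}\eta-\eps D^2\eta(\partial_xz,\partial_xz).
\]
The inequality $s(\log s)_-\le s|x|+e^{-|x|}$ and the moment bound show that $\eta$ and its flux are integrable. They also show that the negative part of $\eta$ is bounded in $L^1$ and tight, uniformly in $\eps$. Integrating, we obtain \eqref{eq:entropy} and
\begin{equation}\label{eq:visc-bound}
\sup_{t\le T}\int\eta_+\dd x+\eps\int_0^T\!\!\int\frac{m'(\rho)}{v(\rho)}\sum_i\frac{|\partial_x\rho_i|^2}{\rho_i}\dd x\dd t\le C .
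\end{equation}
Now $\eta=\int_0^\rho\log m+O(\rho)=\rho\log m(\rho)+O(\rho)$, because $(s/\rho)m(\rho)\le m(s)\le m(\rho)$ for $s\le\rho$. Since $m\to\infty$, equi-integrability follows. Tightness follows from the moment bound.

By \eqref{eq:visc-bound}, $\eps\iint_{\{\rho\le K\}}|\partial_x\rho_i|\le C_K\sqrt\eps$ for every $K$. Next,
\[
\frac{\mathrm d}{\mathrm dt}\int h(\rho_i)+\eps\int\frac{|\partial_x\rho_i|^2}{\rho_i}=\int U_iv\,\partial_x\rho_i\le\frac\eps2\int\frac{|\partial_x\rho_i|^2}{\rho_i}+\frac C\eps ,
\]
so $\eps^2\iint|\partial_x\rho_i|^2/\rho_i\le C$. Thus $\eps\iint_{\{\rho>K\}}|\partial_x\rho_i|\le C(\iint_{\{\rho>K\}}\rho)^{1/2}$, which is small for large $K$, uniformly in $\eps$.
\end{proof}

We turn to the particles, with co-directed fields, and drop the superscript $N$. Let $c_j$ be the piecewise affine interpolation of the velocities of species $j$. It is bounded, and
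\begin{equation}\label{eq:continuity}
\partial_t\bar\rho_j+\partial_x(\bar\rho_jc_j)=0 .
\end{equation}
Hence the supports stay bounded for $t\le T$. Moreover $\partial_tU_i=\partial_tV_i+\sum_jW_{ij}''*(\bar\rho_jc_j)$ is bounded, so the $\kappa_i$ are uniformly Lipschitz in $(t,x)$.

Fix an ordering. Write $[f]_p=f(\rho_p^+)-f(\rho_p^-)$, let $K_p$ be the interval with endpoints $\rho_p^\pm$, and define the \emph{dissipation}
\[
D_p=|U_*(x_p)|\int_{K_p}|s-\rho_p^\up|\,|v'(s)|\dd s,\qquad D_t(B)=\sum_{x_p\in B}D_p\quad(B\subset\R).
\]
For a Filippov solution, we average $D_t$ over the orderings with the weights of the convex combination, chosen measurably in $t$. The estimates below are preserved by this averaging, so we prove them for one ordering.

Let $I=(x_I^-,x_I^+)$ be a cell of species $j$, and let $\mathcal P(I)$ be the set of particles whose upwind side lies in $I$. It consists of the particles strictly between the two endpoints in the ordering, together with the right endpoint if $U_*\ge0$ there and the left endpoint if $U_*<0$ there. Integrating the derivative of $U_jv(\bar\rho)$ across $I$ gives
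\begin{equation}\label{eq:cell}
\dot x_I^+-\dot x_I^-=\sum_{p\in\mathcal P(I)}U_j(x_p)[v]_p+\int_Iv(\bar\rho)\,\partial_xU_j\dd x .
\end{equation}
Each particle belongs to $\mathcal P(I)$ for at most one cell of each species, and
\begin{equation}\label{eq:upwind}
\rho_p^\up=\sum_{I:\ p\in\mathcal P(I)}\rho_I ,
\end{equation}
where the sum runs over the cells of all species.

\begin{proposition}[Discrete entropy estimate]\label{prop:discrete}
Solutions of \eqref{eq:ode} are global, and under \eqref{eq:initial}
\[
\sup_{t\le T}\sum_j\int|h(\bar\rho_j)|\dd x+\int_0^TD_t(\R)\dd t\le C .
\]
In case {\rm(C2)} the discrete densities satisfy \eqref{eq:entropy2}, with their own initial values.
\end{proposition}

\begin{proof}
Let $\mathcal H=\sum_j\int h(\bar\rho_j)/\kappa_j\dd x$, and let $\langle\cdot\rangle_I$ denote the average over $I$. From \eqref{eq:continuity} we get $\partial_th(\bar\rho_j)+\partial_x(h(\bar\rho_j)c_j)=-\bar\rho_j\partial_xc_j$, so
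\[
\mathcal H'=\sum_j\int h(\bar\rho_j)(\partial_t+c_j\partial_x)\kappa_j^{-1}\dd x-\sum_j\sum_I\rho_I\langle\kappa_j^{-1}\rangle_I(\dot x_I^+-\dot x_I^-).
\]
Since $h\ge-1$ and the supports are bounded, the first sum is at most $\mathcal{H}$ times a constant plus $C$; more precisely, $\sum_j\int|h(\bar\rho_j)|\le C(\mathcal H+C)$.

Insert \eqref{eq:cell} in the second sum. The integral terms contribute $O(1)$. For $p\in\mathcal P(I)$ we have $\langle\kappa_j^{-1}\rangle_IU_j(x_p)=U_*(x_p)+O(|I|)$. These errors also contribute $O(1)$, because $\rho_I|I|=M_j/N$ and there are $S(N+1)$ particles. By \eqref{eq:upwind}, what remains is $-\sum_pU_*(x_p)\rho_p^\up[v]_p$.

Let $\Psi(r)=\int_0^rsv'(s)\dd s=m(r)-\mathcal V(r)$. For either sign of $U_*$,
\[
U_*(x_p)\rho_p^\up[v]_p=D_p+U_*(x_p)[\Psi]_p .
\]
Furthermore, $\sum_pU_*(x_p)[\Psi]_p=-\int\Psi(\bar\rho)\partial_xU_*$, and this is $O(1)$ because $|\Psi(r)|\le v(0)r$. Thus $\mathcal H'+D_t(\R)\le C(\mathcal H+C)$, and Gronwall's lemma gives the estimate. The estimate implies $\log\rho_I\le CN$. Hence no cell collapses, and the solution is global.

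In case (C2) the errors vanish, and the integral terms in \eqref{eq:cell} contribute $-\int m(\bar\rho)\partial_xU_*$. Hence $\mathcal H'+D_t(\R)=-\int\mathcal V(\bar\rho)\partial_xU_*$.
\end{proof}

The next lemma replaces a maximum principle, which we do not have for the scheme. It bounds the consistency error
\[
e_j=\bar\rho_j\bigl(c_j-U_jv(\bar\rho)\bigr)
\]
\emph{pointwise} in terms of the dissipation.

\begin{lemma}[Consistency]\label{lem:consistency}
Let $0<\theta\le1/2$. The following hold for almost every $t\le T$, with $C$ independent of $\theta$.
\begin{itemize}
\item[\rm(i)] For almost every $x$,
\[
|e_j(x)|\le C\theta\,m(\bar\rho(x))+C\theta^{-1}D_t\bigl([x-N^{-1/2},x+N^{-1/2}]\bigr)+CN^{-1/2}.
\]
Moreover, $e_j\to0$ in $L^1((0,T)\times\R)$.
\item[\rm(ii)] Let $B$ be an interval shorter than every cell, on which $|U_*|\ge\kappa>0$, and let $v_B=\operatorname{ess\,inf}_Bv(\bar\rho)$. Then, almost everywhere in $B$,
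\[
(1+\bar\rho)\bigl(v(\bar\rho)-v_B\bigr)\le(\kappa\theta)^{-1}D_t(B)+C\bigl(\theta+v(0)-v(2\theta)\bigr)\bigl(1+m(\bar\rho)\bigr).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $x$ lie in a cell $I$ of species $j$. If $|I|>N^{-1/2}$, then $|e_j|\le C\rho_I\le CN^{-1/2}$. Otherwise we use that $c_j(x)$ is a convex combination of $\dot x_I^\pm$. Arguing as for \eqref{eq:cell},
\begin{equation}\label{eq:e}
|e_j(x)|\le C\rho_I\sum_{p\in\mathcal P(I)}|U_*(x_p)|\,|[v]_p|+\frac CN .
\end{equation}
For $p\in\mathcal P(I)$ we have $\rho_p^\up\ge\rho_I$. Split $|[v]_p|=\int_{K_p}|v'|$ according to whether $|s-\rho_p^\up|$ exceeds $\theta\rho_I$. Where it does not, $s\ge\rho_p^\up/2$, and \eqref{eq:v} gives $|v'(s)|\le4v(\rho_I)/\rho_p^\up$. Hence
\begin{equation}\label{eq:jump}
\rho_I|U_*(x_p)|\,|[v]_p|\le\theta^{-1}D_p+C\theta\,m(\rho_I)\,\frac{\rho_I}{\rho_p^\up}.
\end{equation}

We claim that $\sum_{p\in\mathcal P(I)}\rho_I/\rho_p^\up\le C$. Each term is at most $1$, and at most two come from species $j$. Consider a species $k\ne j$. All its particles in $\mathcal P(I)$, except the first and the last, have an upwind cell $I'\subset\bar I$ of species $k$. For such a particle the term is at most $\rho_I/\rho_{I'}=M_j|I'|/(M_k|I|)$. Each $I'$ occurs at most twice, so the claim follows.

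Since $m(\rho_I)\le m(\bar\rho(x))$, inserting \eqref{eq:jump} in \eqref{eq:e} proves the pointwise bound. Now integrate it over a bounded set containing the supports. By Proposition~\ref{prop:discrete}, $\|e_j\|_{L^1}\le C\theta+C\theta^{-1}N^{-1/2}$. Let $N\to\infty$ and then $\theta\to0$.

(ii) Let $r=\bar\rho(x)$ and $\lambda=\theta(1+r)$. Then $v(r)-v_B$ is the integral of $|v'|$ over $[r,\operatorname{ess\,sup}_B\bar\rho]$. This interval is covered by the $K_p$ with $x_p\in B$, and there are at most $S$ of them. The part of $K_p\cap[r,\infty)$ where $|s-\rho_p^\up|>\lambda$ contributes at most $D_p/(\kappa\lambda)$. The rest is an interval of length at most $\lambda$. By convexity of $v$ it contributes at most $v(r)-v(r+\lambda)$. Finally, $(1+r)(v(r)-v(r+\lambda))$ is at most $4\theta m(r)$ if $r\ge1$, by \eqref{eq:v}, and at most $2(v(0)-v(2\theta))$ if $r\le1$.
\end{proof}

From now on $z^n$ denotes either a sequence of viscous solutions with $\eps_n\to0$ or a sequence of particle densities with $N_n\to\infty$, under the hypotheses of the corresponding theorem. Its fields are $U_i^n$. The cumulative distribution functions $\Phi_i^n(t,x)=\int_{-\infty}^x\rho_i^n$ satisfy
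\begin{equation}\label{eq:Phi}
\partial_x\Phi_i^n=\rho_i^n,\qquad
\partial_t\Phi_i^n=-U_i^n\rho_i^nv(\rho^n)-e_i^n,\qquad e_i^n\to0\ \text{ in }L^1((0,T)\times\R),
\end{equation}
where $e_i^n=-\eps_n\partial_{xx}\Phi_i^n$ in the viscous case.

\begin{proposition}[Weak compactness]\label{prop:weak}
Along a subsequence, for every $T$:
\begin{itemize}
\item $\Phi_i^n\to\Phi_i$ and $U_i^n\to U_i=V_i-\sum_jW_{ij}'*\rho_j$ locally uniformly, where $\rho_i=\partial_x\Phi_i$;
\item $z^n(t)\rightharpoonup z(t)$ in $L^1(\R)$ for every $t$, and $z$ is weakly continuous with $z(0)=z_0$;
\item $\partial_xU_i^n\to\partial_xU_i$ boundedly almost everywhere;
\item $\rho_i^nv(\rho^n)\rightharpoonup y_i$ in $L^1((0,T)\times\R)$, where $0\le y_i\le v(0)\rho_i$ and $\partial_t\Phi_i=-U_iy_i$.
\end{itemize}
Moreover, $\Phi_i$ is differentiable at every Lebesgue point of $(\rho_i,y_i)$.
\end{proposition}

\begin{proof}
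By Propositions~\ref{prop:viscous} and~\ref{prop:discrete} the densities are equi-integrable and tight, uniformly for $t\le T$. In particular, the $\Phi_i^n$ are equicontinuous in $x$. By \eqref{eq:Phi}, $\|\Phi_i^n(t)-\Phi_i^n(s)\|_{L^1}\le C|t-s|+o(1)$. The theorems of Arzel\`a--Ascoli and Dunford--Pettis give the convergence of $\Phi_i^n$, $z^n(t)$ and $\rho_i^nv(\rho^n)$. The statements on the fields follow because $W_{ij}'$ and $W_{ij}''$ are bounded.

At a Lebesgue point $(t_0,x_0)$, consider $u_r(t,x)=r^{-1}\Phi_i(t_0+rt,x_0+rx)$. As $r\to0$ its gradient converges in $L^1_{\rm loc}$ to a constant. After subtracting constants, $u_r$ therefore converges in $W^{1,1}_{\rm loc}$ to a linear function. Its averages over fixed intervals in $x$ then converge locally uniformly in $t$. Since $u_r$ is monotone in $x$, it lies between two such averages and so converges locally uniformly. This is differentiability at $(t_0,x_0)$.
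\end{proof}

\subsection{Strong convergence and identification of the limit}\label{sec:limit}

It remains to show that $y_i=\rho_iv(\rho)$ on $G$. The proof has two steps, which we state first. For $c>0$ let
\[
\beta(c)=\inf_{s\ge0}\,(c+s)\,v(s).
\]
This function is concave, hence continuous. It is positive, since $\beta(c)\ge\min\{cv(1),m(1)\}$.

\begin{proposition}[Flux inequality]\label{prop:flux}
At almost every point of $G$ the following holds. For every real $\xi\notin\{U_1,\dots,U_S\}$,
\begin{equation}\label{eq:flux}
\text{if}\quad c=\xi\sum_i\frac{\rho_i}{U_i-\xi}>0,\qquad\text{then}\quad\sum_i\frac{U_iy_i}{U_i-\xi}\ge\beta(c).
\end{equation}
\end{proposition}

\begin{proposition}[Reverse Jensen inequality]\label{prop:jensen}
Almost everywhere in $G$ we have $\sum_iy_i\ge m(\rho)$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:flux}]
\emph{Step 1: a scalar equation.}
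In the particle case, we may assume that the measures $D_t\otimes\mathrm dt$ converge weakly to a locally finite measure $\mathcal D$. Let $(t_0,x_0)\in G$, $t_0>0$, be a Lebesgue point of all $\rho_i,y_i$. In the particle case we also require that
\begin{equation}\label{eq:small}
\mathcal D(Q_r)=o(r),\qquad Q_r=[t_0,t_0+r]\times[x_0-2r,x_0+2r].
\end{equation}
Almost every point qualifies, since $\mathcal D(Q_r)=O(r^2)$ almost everywhere.

Let $a_i$, $z^0$, $y_i^0$ be the values of $U_i$, $z$, $y_i$ at this point. Take $\xi$ and $c$ as in \eqref{eq:flux} and set
\[
l_i=\frac1{a_i-\xi},\qquad \Lambda=\sum_il_ia_iy_i^0,\qquad
Y^n=\sum_il_i\Phi_i^n-(x-x_0)\,l\cdot z^0 .
\]
We must prove that $\Lambda\ge\beta(c)$. In this proof $C$ may depend on the point and on $\xi$.

We have $\partial_xY^n=l\cdot(z^n-z^0)$, $l_ia_i=1+\xi l_i$ and $\xi\,l\cdot z^0=c$. Therefore \eqref{eq:Phi} gives
\begin{equation}\label{eq:Y}
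\partial_tY^n+\xi v(\rho^n)\,\partial_xY^n=-(c+\rho^n)v(\rho^n)+\sum_il_i(a_i-U_i^n)\rho_i^nv(\rho^n)-l\cdot e^n .
\end{equation}
Let $\gamma_n=\max_i\sup_{Q_r}|U_i^n-a_i|$. It tends to zero as $n\to\infty$ and then $r\to0$. Because $\beta(c)>0$, we also have
\begin{equation}\label{eq:absorb}
1+m(s)\le C(c+s)v(s)\qquad(s\ge0).
\end{equation}

\emph{Step 2: the maximum.}
The limit $Y$ of $Y^n$ is differentiable at $(t_0,x_0)$, with $\partial_xY=0$ and $\partial_tY=-\Lambda$. Fix $\delta\in(0,1)$ and define, for $t_0\le t\le t_0+r$,
\[
\mathcal M_n(t)=\max_{|x-x_0|\le r}\Bigl\{Y^n(t,x)-\frac\delta r(x-x_0)^2\Bigr\}.
\]
On $Q_r$ we have $Y=Y(t_0,x_0)-\Lambda(t-t_0)+o(r)$. So for small $r$ and large $n$ the maximum is attained at an interior point $x_t$, and
\begin{equation}\label{eq:increment}
\lim_{n\to\infty}\bigl[\mathcal M_n(t_0+r)-\mathcal M_n(t_0)\bigr]=-\Lambda r+o(r).
\end{equation}

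\emph{Step 3: the viscous case.}
The function $\mathcal M_n$ is Lipschitz, and $\mathcal M_n'(t)=\partial_tY^n(t,x_t)$ for almost every $t$. At $x_t$ we have $|\partial_xY^n|\le2\delta$ and $-l\cdot e^n=\eps_n\partial_{xx}Y^n\le2\eps_n\delta/r$. When $C\gamma_n<1$, \eqref{eq:Y} and \eqref{eq:absorb} give
\[
\mathcal M_n'\le-(1-C\gamma_n)\beta(c)+C\delta+2\eps_n\delta/r .
\]
Integrate over $[t_0,t_0+r]$, divide by $r$ and use \eqref{eq:increment}. Letting $n\to\infty$, $r\to0$ and $\delta\to0$, in this order, gives $\Lambda\ge\beta(c)$.

\emph{Step 4: the particle case.}
For small $r$ and large $n$, $|U_*^n|$ is bounded below on $Q_r$, because $(t_0,x_0)\in G$. Write $N=N_n$. Choose $b_n\le N^{-1/2}$ such that $2b_n$ is smaller than every cell up to time $t_0+r$. For $|x-x_0|\le r$ let $B=[x-b_n,x+b_n]$.

In \eqref{eq:Y} write $v(\rho^n)=v_B+(v(\rho^n)-v_B)$ on the left-hand side, and note that $|\partial_xY^n|\le C(1+\rho^n)$. Both parts of Lemma~\ref{lem:consistency}, together with \eqref{eq:absorb}, give almost everywhere in $B$
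\begin{equation}\label{eq:Ydiscrete}
\partial_tY^n+\xi v_B\,\partial_xY^n\le-(1-C\tilde\gamma_n)\beta(c)+C\theta^{-1}D_t\bigl([x_0-2r,x_0+2r]\bigr).
\end{equation}
Here $\tilde\gamma_n=\gamma_n+\theta+v(0)-v(2\theta)+N^{-1/2}$, and we assume $C\tilde\gamma_n<1$.

Let $\tilde Y^n$ be the convolution of $Y^n$ in $x$ with a smooth probability density supported in $[-b_n,b_n]$. The number $v_B$ is constant on $B$, so \eqref{eq:Ydiscrete} holds for $\tilde Y^n$ at the centre $x$. Also $\tilde Y^n\to Y$ locally uniformly, so Step 2 applies to $\tilde Y^n$. At every time when the particle positions are differentiable, $\tilde Y^n(\cdot,x)$ is differentiable for all $x$. Hence, for almost every $t$,
\[
\mathcal M_n'(t)=\partial_t\tilde Y^n(t,x_t)\le-(1-C\tilde\gamma_n)\beta(c)+C\delta+C\theta^{-1}D_t\bigl([x_0-2r,x_0+2r]\bigr).
\]
Integrate, divide by $r$ and let $n\to\infty$. The last term contributes at most $C\theta^{-1}\mathcal D(Q_r)/r$, which tends to zero with $r$ by \eqref{eq:small}. Letting $r\to0$ and then $\delta,\theta\to0$ gives $\Lambda\ge\beta(c)$.
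\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:jensen}]
Fix a point of $G$ where Proposition~\ref{prop:flux} holds and $0\le y_i\le v(0)\rho_i$. We may assume $\rho>0$. Let $g=1/v$ and
\begin{equation}\label{eq:c}
c=\frac{g(\rho)}{g'(\rho)}-\rho .
\end{equation}
Since $g$ is concave, it lies below its tangent at $\rho$. That is, $g(s)\le g'(\rho)(c+s)$ for all $s\ge0$, with equality at $s=\rho$. Therefore
\begin{equation}\label{eq:tangent}
c>0,\qquad \beta(c)=(c+\rho)\,v(\rho).
\end{equation}

Consider the rational functions
\begin{equation}\label{eq:PR}
P(\xi)=-\frac c\xi+\sum_{i:\rho_i>0}\frac{\rho_i}{U_i-\xi},\qquad
R(\xi)=\sum_{i:\rho_i>0}\frac{U_iy_i}{U_i-\xi}.
\end{equation}
Suppose that the $U_i$ in these sums take $k$ distinct values. None of them is zero, so $P$ has $k+1$ simple real poles, and $P'>0$ between them. Hence $P$ has one simple zero between any two consecutive poles. Its numerator has degree $k$, so these zeros $\mu_1,\dots,\mu_k$ are all of them.

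The equation $P(\mu_j)=0$ says that the constant in \eqref{eq:flux}, for $\xi=\mu_j$, is our $c$. Therefore
\begin{equation}\label{eq:nodes}
R(\mu_j)\ge\beta(c)\qquad(j=1,\dots,k).
\end{equation}
If $\mu_j$ equals the field of a species with $\rho_i=0$, we obtain \eqref{eq:nodes} by letting $\xi\to\mu_j$ in \eqref{eq:flux} and using the continuity of $\beta$.

Now consider
\[
\frac{R(\xi)-\beta(c)}{\xi^2P(\xi)}.
\]
This function is regular at the non-zero poles of $P$. It has at most simple poles at $0$ and at the $\mu_j$. By \eqref{eq:tangent} it behaves like $v(\rho)/\xi$ at infinity, so its residues add up to $v(\rho)$:
\[
-\frac{R(0)-\beta(c)}c+\sum_j\frac{R(\mu_j)-\beta(c)}{\mu_j^2P'(\mu_j)}=v(\rho).
\]
Since $R(0)=\sum_iy_i$ and $\beta(c)-cv(\rho)=m(\rho)$, this is the quadrature formula
\[
\sum_iy_i-m(\rho)=\sum_{j=1}^k\frac{c}{\mu_j^2P'(\mu_j)}\bigl(R(\mu_j)-\beta(c)\bigr).
\]
The weights are positive whatever the signs of the $U_i$, and \eqref{eq:nodes} concludes the proof.
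\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:existence} and~\ref{thm:particles}]
\emph{The total density.}
The functions
\[
m(\rho)+m'(\rho)(\rho^n-\rho)-m(\rho^n)
\]
are non-negative. They converge weakly in $L^1$ to $m(\rho)-\sum_iy_i$, because $m'$ is bounded. By Proposition~\ref{prop:jensen} this limit is non-positive on $G$, so they tend to zero in $L^1(G\cap\{t<T\})$. Strict concavity of $m$ gives $\rho^n\to\rho$ locally in measure on $G$. Equi-integrability and tightness give convergence in $L^1$.

\emph{The equation.}
On $G$ it follows that $\rho_i^n(v(\rho^n)-v(\rho))\to0$ in $L^1$, so $y_i=\rho_iv(\rho)$ there. At almost every point outside $G$ all the fields vanish, by non-degeneracy or by co-direction. Thus $U_iy_i=U_i\rho_iv(\rho)$ almost everywhere. Differentiating $\partial_t\Phi_i=-U_iy_i$ in $x$ gives \eqref{eq:system}.

\emph{The individual species.}
We use the following fact. Suppose that a sequence of gradients converges weakly in $L^1$ and generates a Young measure $\nu$. At almost every point where $\nu$ has compact support, each $2\times2$ minor commutes with averaging against $\nu$. This follows from the localization principle for gradient Young measures \cite{KP}, the truncation lemma of \cite{Zha}, and the weak continuity of minors; see \cite[Section~4]{Mul}.

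Apply this to $(\Phi_1^n,\dots,\Phi_S^n)$. By \eqref{eq:Phi} and the convergence of $\rho^n$, at almost every point of $G$ the measure $\nu$ is concentrated on the compact set of matrices with rows
\[
\bigl(-U_iv(\rho)\zeta_i,\ \zeta_i\bigr),\qquad \zeta_i\ge0,\quad\sum_i\zeta_i=\rho .
\]
The minor formed by rows $i$ and $j$ gives $(U_i-U_j)\,v(\rho)\operatorname{Cov}_\nu(\zeta_i,\zeta_j)=0$. On $G'$ the $\zeta_i$ are therefore uncorrelated, and $\sum_i\operatorname{Var}_\nu\zeta_i=\operatorname{Var}_\nu\sum_i\zeta_i=0$. Hence $\nu$ is a Dirac mass, and $z^n\to z$ in $L^1(G'\cap\{t<T\})$.

\emph{The entropy inequalities.}
The approximations satisfy \eqref{eq:entropy} or \eqref{eq:entropy2}, respectively, and the right-hand sides converge. The first term on the left is lower semicontinuous, because the entropy is convex and its negative part is tight. In the second term the derivatives of the fields converge boundedly almost everywhere. On $G$, their coefficients converge weakly in $L^1$ to $\rho_iv(\rho)$ or $\mathcal V(\rho)$. Outside $G$ the coefficients are equi-integrable and tight, and the limit derivatives vanish almost everywhere because the fields vanish. So this term passes to the limit.
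\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}[Admissible mobilities]\label{ex:v}
For $0<\alpha\le1$, direct differentiation shows that
\[
v(r)=(1+r)^{-\alpha},\qquad v(r)=\frac1{1+r^\alpha},\qquad v(r)=(1+r^\alpha)^{-1/\alpha}
\]
satisfy Assumptions~\ref{as}. For $\alpha=1$ they reduce to the Langmuir law, which appears in the simulations of \cite{RS}. Theorem~\ref{thm:particles} applies to all of them, and Theorem~\ref{thm:existence} to the first two when $\alpha<1$.

The third family is the T\'oth isotherm. The chromatography equations
\[
\partial_xu_i+\partial_t\Bigl[u_i+a_iu_i\,v\Bigl(\sum_jb_ju_j\Bigr)\Bigr]=0,\qquad a_i,b_i>0,
\]
take the form \eqref{eq:system} with $\rho_i=b_iu_i$ and $U_i=a_i$, if $x$ is used as time and $t-x$ as space. Theorem~\ref{thm:particles} thus gives global solutions for any number of components and any bounded, compactly supported inlet profile.
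\end{example}

\begin{example}[Absence of Riemann invariants]\label{ex:rich}
Let the $U_i$ be distinct non-zero constants, let $v$ be smooth, and let all $\rho_i>0$. The eigenvalues of the flux Jacobian are $\mu v(\rho)$, where $\mu$ ranges over the zeros of the function $P$ in \eqref{eq:PR}, with $c=c(\rho)$ given by \eqref{eq:c}. The left eigenvectors are $l_i=1/(U_i-\mu)$. In particular, the system is strictly hyperbolic.

Let $\omega=\sum_il_i\,\mathrm d\rho_i$. Differentiating $P(\mu)=0$ gives $P'(\mu)\,\mathrm d\mu=(c'/\mu)\,\mathrm d\rho-\omega$. Hence
\[
\omega\wedge\mathrm d\omega=\frac{c'(\rho)}{\mu P'(\mu)}\;\omega\wedge\mathrm d\rho\wedge\sum_il_i^2\,\mathrm d\rho_i,\qquad c'=-\frac{gg''}{(g')^2},\quad g=\frac1v .
\]
If $S\ge3$, the vectors $(1)_i$, $(l_i)_i$ and $(l_i^2)_i$ are independent. So wherever $(1/v)''\ne0$, no left eigenvector is proportional to a gradient.
\end{example}

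\begin{example}[Blocking]\label{ex:block}
The conclusion of Theorem~\ref{thm:particles} does not hold for all mobilities and fields. Take
\[
S=2,\qquad v(r)=(1-r)_+,\qquad U_1=1,\qquad U_2=-1,\qquad \rho_{1,0}=\rho_{2,0}=\tfrac14\mathbf 1_{[0,4]}.
\]
Start from $x_{i,k}=4k/N$. For each multiple $k\le N-2$ of $\lceil\sqrt N\rceil$, move three particles so that
\[
(x_{1,k},\,x_{2,k},\,x_{1,k+1},\,x_{2,k+1})=\frac1N\Bigl(4k,\ 4k+\frac12,\ 4k+1,\ 4k+\frac32\Bigr).
\]
Condition \eqref{eq:initial} still holds. Each of these four particles has, on its downwind side, one of the two cells of density $1$ that they bound. Their speeds are therefore bounded by a multiple of their displacements, and they never move.

No particle can pass another of its own species, so the cumulative distribution functions change by only $O(N^{-1/2})$. The densities converge weakly to the stationary state $z(t)=z_0$. This is not a weak solution, because its fluxes $\pm\frac18\mathbf 1_{[0,4]}$ are not constant.
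\end{example}

\end{document}
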